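\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbf C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\sR}{\mathsf R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\title{The $U_q\bigl(\widehat{sl}(n+1|n)\bigr)_1$-module $V(\Lambda_{2n})$\\ and a Corner Transfer Matrix to All Orders in $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gade conjectured that, at $q=0$, the eigenvectors of the corner transfer matrix of the alternating $U_q(\widehat{sl}(2|1))$ vertex model correspond one-to-one to the weight states of the level-one module $V(\Lambda_2)$. A stronger statement is proved here for $U_q(\widehat{sl}(n+1|n))$ with any $n\ge1$, and to all orders in $q$. The spectrum at $q=0$ is found in closed form for every finite size. As the size grows, the eigenspaces converge as formal power series in $q$, and the excitation energies converge to integers. The infinitely iterated coproduct converges on the span of the limiting eigenvectors. It makes this span the irreducible module $V(\Lambda_{2n})$, with the Hamiltonian acting as the grading operator.
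\end{abstract}

\noindent Keywords: integrable models, corner transfer matrices, quantum affine superalgebras

\section{Introduction}

Baxter argued from the Yang--Baxter equation and from periodicity in the spectral parameter that the Hamiltonian of a corner transfer matrix (CTM) has an equally spaced spectrum \cite{bax}; see also \cite{tha}. For vertex models built on perfect crystals, this Hamiltonian is diagonal at $q=0$, and its multiplicities are those of a highest weight module \cite{kmn}. Foda and Miwa observed that the Hamiltonian of the six-vertex model formally obeys the relations of the grading operator $d$. They conjectured that its eigenvectors form a level-one module also for $q\ne0$ \cite{fm}. This picture underlies the vertex operator method \cite{dav}. For $U_q(\widehat{sl}(2))$, Etingof used bosonization to construct a map from the module into the half-infinite tensor product over formal series in $q$ \cite{et}.

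For superalgebras, the classical level-one characters are due to Kac and Wakimoto \cite{kw}. Quantum level-one modules have been studied by bosonization \cite{ksu,yz} and through quantum toroidal superalgebras \cite{bm}. Their relation to lattice models is less well understood. Gade \cite{g1} considered the model in which the vector representation $W$ of $U_q(sl(2|1))$ alternates with its dual $W^*$. Its CTM is not diagonal even at $q=0$. She compared the spectrum at $q=0$ with $V(\Lambda_2)$ down to grade $-4$ and for the weights of multiplicity one, and conjectured that they agree throughout. Similar conjectures for $gl(2|2)$ were checked down to grade $-3$ in \cite{g2}. Other work on the alternating chain, such as \cite{efs,frm}, concerns its critical behaviour. I know of no earlier proof of the conjecture in \cite{g1}.

The theorem in section \ref{sec:latt} proves this conjecture and extends it in three directions. It holds for all $sl(n+1|n)$. It holds to all orders in $q$. Finally, it replaces the equality of multiplicities by an isomorphism of modules, so it establishes the analogue of the Foda--Miwa conjecture for these models. Neither crystal bases nor vertex operators are used. All series in $q$ are formal, and their convergence for numerical values of $q$ is not claimed.

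Sections \ref{sec:def} and \ref{sec:latt} fix the algebra and the model. Section \ref{sec:lim} shows that the local terms at $q=0$ generate two commuting $0$-Hecke algebras. Section \ref{sec:zero} computes the spectrum at $q=0$. Section \ref{sec:all} turns Baxter's periodicity argument into a proof valid at each order in $q$, and section \ref{sec:mod} constructs the module. One local computation is deferred to the appendix.

\section{The quantum affine superalgebra $U_q\bigl(\widehat{sl}(n+1|n)\bigr)$}
\label{sec:def}

Indices run over $0,\dots,2n$, and $s_i=(-1)^i$. Put $(\epsilon_i,\epsilon_j)=s_i\delta_{ij}$, $\bar\alpha_0=\epsilon_{2n}-\epsilon_0$, $\bar\alpha_i=\epsilon_{i-1}-\epsilon_i$ for $i>0$, and $a_{ij}=(\bar\alpha_i,\bar\alpha_j)$. The algebra is taken over $\C((q))$. Its generators are commuting elements $q^{\pm h_i},d$ and elements $e_i,f_i$, which are odd exactly for $i\neq0$. They satisfy
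\begin{equation}\label{rel}
\begin{gathered}
q^{h_i}e_j=q^{a_{ij}}e_jq^{h_i},\qquad q^{h_i}f_j=q^{-a_{ij}}f_jq^{h_i},\qquad
[e_i,f_j]=\delta_{ij}\frac{q^{h_i}-q^{-h_i}}{q-q^{-1}},\\
[d,e_i]=\delta_{i0}e_i,\qquad[d,f_i]=-\delta_{i0}f_i,
\end{gathered}
\end{equation}
where $[e_i,f_j]$ is the supercommutator, together with Serre relations \cite{yam}. The coproduct is $\Delta(e_i)=q^{h_i}\otimes e_i+e_i\otimes1$, $\Delta(f_i)=f_i\otimes q^{-h_i}+1\otimes f_i$.

The module $V(\Lambda_{2n})$ is the irreducible highest weight module whose highest vector has $h_i=\delta_{i,2n}$ and $d=0$. It is also the unique irreducible module of this highest weight for the algebra defined by (\ref{rel}) alone. The Serre relations therefore need no separate verification below.

The module $W_z$ has a basis $w_i$ of weight $\epsilon_i$ and parity $i\bmod2$, with
\[
f_iw_{i-1}=w_i,\quad e_iw_i=s_{i-1}w_{i-1}\quad(i>0),\qquad e_0w_0=q^{-1}z\,w_{2n},\quad f_0w_{2n}=qz^{-1}w_0 .
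\]
Its dual with respect to the antipode is $W^*_z$. On tensor products of these modules, $q^{h_i}$ acts on the weight $\mu$ as $K_i=q^{(\bar\alpha_i,\mu)}$. A vector such as $w_a\otimes w_j^*\otimes w_k$ is written $(a,j^*,k)$. The \emph{mirror image} of an operator is obtained by reversing the order of the factors and interchanging $w_i$ with $w_i^*$.

Let $\theta(i,k)=1$ if $i<k$ or if $i=k$ is odd, and let $\theta(i,k)=0$ otherwise. The Perk--Schultz matrix \cite{ps} on $W_{z_1}\otimes W_{z_2}$, with $z=z_1/z_2$, is
\[
\begin{gathered}
\check R(z)=1+\rho(z)U,\qquad \rho(z)=\frac{z-1}{1-q^2z},\\
U(i,k)=\bigl(\theta(i,k)+q^2\theta(k,i)\bigr)(i,k)-q(1-\delta_{ik})(-1)^{ik}(k,i).
\end{gathered}
\]
Its mirror image $\check R^*=1+\rho U^*$ is the R-matrix on $W^*\otimes W^*$.

For the mixed matrices, put $\tau(i,k)=q(1-\theta(k,i))-q^{-1}\theta(i,k)$, $\omega=\sum_js_j(j^*,j)$ and $\omega'=\sum_k(k,k^*)$. Define
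\begin{align*}
T(i^*,i)&=\textstyle\sum_k\tau(i,k)(k,k^*), & J(i^*,i)&=\omega', & E(i^*,i)&=\omega,\\
T'(k,k^*)&=s_k\textstyle\sum_js_j\tau(j,k)(j^*,j), & J'(k,k^*)&=s_k\omega, & E'(k,k^*)&=s_k\omega' .
\end{align*}
On a pair with unequal indices $i,k$, the maps $T,T'$ act as the flip times $(-1)^{ik}$, and the other four vanish. Bending one line of $\check R$ with the evaluation and coevaluation maps gives, up to a scalar, the intertwiner $S(w):W^*_{qwz}\otimes W_z\to W_z\otimes W^*_{qwz}$. Explicitly,
\begin{equation}\label{S}
S(w)=T+\alpha(w)J,\qquad S(w)^{-1}=T'+\alpha(w^{-1})J',\qquad \alpha(w)=\frac{(1-q^2)w}{qw-1}.
\end{equation}
With $\kappa(w)=q+\alpha(w)=(w-q)/(qw-1)$, one has
\begin{equation}\label{SS}
S(w')^{-1}S(w)=1+\bigl(\kappa(w)/\kappa(w')-1\bigr)E .
\end{equation}
The formula for $S^{-1}$ and (\ref{SS}) are checked in the appendix. The matrices $\check R,\check R^*,S^{\pm1}$ satisfy unitarity and the Yang--Baxter equation for every choice of lines. The mixed equations follow from the equation for $\check R$ by bending lines. For $n=1$ these are the matrices of \cite{g1}, up to scalars.

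\section{The lattice model}
\label{sec:latt}

Fix an inhomogeneity $w\in\C^\times$. Sites $r=1,2,\dots$ are counted from the right. Odd sites carry $W^*_{qw}$ and even sites carry $W_1$. For $c\ge1$ the sites $(2c+1,2c)$ form \emph{cell} $c$, and site $1$ is called cell $0$. Let $\cH_N$ be the space of the cells $0,\dots,N$. Operators are extended to longer chains by the identity.

On $W\otimes W^*\otimes W$ put
\[
X(w)=(1\otimes S(w)^{-1})(U\otimes1)(1\otimes S(w)),\qquad
D=\frac{X(w)}{1-q^2}+\frac{w\kappa'(w)}{\kappa(w)}\,(1\otimes E)-1 .
\]
For a three-site operator, a subscript $r$ means that it acts on the sites $(r+2,r+1,r)$, the mirror image being taken if $r$ is odd. Likewise $E_r$ acts on $(r+1,r)$ as $E$ for even $r$ and as $E'$ for odd $r$. Then $E_r^2=E_r$ and $E_rE_{r\pm1}E_r=E_r$.

The elementary plaquette on the sites $2l+2,\dots,2l-1$ is
\[
\sR_l(z)=z^{-2}\,S(w/z)^{-1}\bigl(\check R(z)\otimes\check R^*(z)\bigr)S(wz),
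\]
with $S^{\pm1}$ acting on the middle pair. It satisfies the Yang--Baxter equation, $\sR_l(1)=1$ and $\sR_l(z)^{-1}=\sR_l(1/z)$. By (\ref{SS}),
\begin{equation}\label{plaq}
\sR_l(z)=z^{-2}(1+aE_{2l})(1+\rho X_{2l})(1+\rho X_{2l-1})(1+a'E_{2l}),
\end{equation}
where $1+a=\kappa(w)/\kappa(w/z)$ and $1+a'=\kappa(wz)/\kappa(w)$. Hence $\sR_l'(1)=D_{2l}+D_{2l-1}$. With the site $2N+2$ frozen to $w_{2n}$, the CTM Hamiltonian on $\cH_N$ is
\begin{equation}\label{H}
H_N=\sum_{r=1}^{2N-1}\lceil r/2\rceil D_r+N\langle w_{2n}|D_{2N}|w_{2n}\rangle .
\end{equation}
For $n=1$, $q=0$ and $N\to\infty$ this is the operator studied in \cite{g1}.

A \emph{configuration} $p$ is a half-infinite sequence of indices, almost all equal to $2n$. The constant one is $p_0$. For a formal sum $\psi=\sum_p\psi(p)\,p$ with coefficients in $\C((q))$, let $\psi|_R\in\cH_R((q))$ be the part that agrees with $p_0$ beyond cell $R$. The action of the infinitely iterated coproduct of a generator $x$ is defined by
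\begin{equation}\label{act}
x_\infty\psi=\lim_{R\to\infty}x_R(\psi|_R),
\end{equation}
whenever the limit exists. Here $x_R$ is the action on $\cH_R$, and limits are $q$-adic in each coefficient.

Let $g$ act on $w_i$ by a variable $g_i$ and on $w_i^*$ by $g_i^{-1}$. Put $(\zeta)_m=\prod_{j=1}^m(1-\zeta^j)$ and
\[
\xi(u)=\sum_a\xi_a(g)u^a=\frac{\prod_{i\ \rm even}(1+ug_i)}{\prod_{i\ \rm odd}(1-ug_i)},\qquad
\sum_a\Xi_a(g)u^a=\prod_{j\ge0}\xi(u\zeta^j).
\]

\begin{theorem}
Let $n\ge1$ and $w\in\C^\times$.

(a) $H_N$ has entries in $\C[[q]]$. At $q=0$ its eigenvalues are nonpositive integers, and
\begin{equation}\label{char}
\tr\bigl(g\,\zeta^{-H_N}\bigr)\big|_{q=0}=(\zeta)_N(\zeta)_{N+1}\sum_{a=0}^N\frac{\zeta^a\,\Xi_a(g)\,\Xi_{a+1}(g^{-1})}{(\zeta)_{N-a}} .
\end{equation}
This agrees with the character of $V(\Lambda_{2n})$ up to and including order $\zeta^N$.

(b) Let $M_{N,k}$ be the direct summand of $\cH_N[[q]]$ belonging to all eigenvalues of $H_N$ with constant term $-k$. There are $\gamma_N\in q\C[[q]]$ and integers $C_k$ such that
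\[
(H_N-\gamma_N+k)\,M_{N,k}\subset q^{\lfloor N/30\rfloor-C_k}M_{N,k}.
\]

(c) As $N\to\infty$, suitable bases of the $M_{N,k}$ converge to formal sums with coefficients in $\C[[q]]$ that are linearly independent modulo $q$. Let $M_k$ be their span over $\C((q))$. There are $\tilde\gamma_R\in q\C[[q]]$ such that
\[
H\psi:=\lim_{R\to\infty}(H_R-\tilde\gamma_R)(\psi|_R)=-k\psi\qquad(\psi\in M_k).
\]

(d) The limits (\ref{act}) for $e_i$ and $f_i$ exist on $M=\bigoplus_kM_k$ and preserve it. The operators
\[
e_i=q^{\delta_{i0}}(e_i)_\infty,\qquad f_i=(f_i)_\infty,\qquad q^{h_i}=q^{\delta_{i0}}K_i,\qquad d=H
\]
make $M$ a $U_q(\widehat{sl}(n+1|n))$-module isomorphic to $V(\Lambda_{2n})$.
\end{theorem}

The conjecture of \cite{g1} is the case $n=1$, $q=0$ of (a) and (c).

\section{The limit $q\to0$}
\label{sec:lim}

Define an operator $\Pi$ on $W\otimes W^*\otimes W$ by
\begin{equation}\label{Pi}
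\Pi(a,j^*,k)=\bigl(\theta(a,k)+s_a\delta_{aj}\delta_{jk}\bigr)(a,j^*,k)
+\delta_{jk}\sum_l\theta(k,l)\,(l,l^*,a)+\delta_{aj}s_a\sum_ls_l\theta(l,a)\,(k,l^*,l).
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{local}
For every $w\in\C$ the operator $X(w)$ is regular at $q=0$. Its value there is $\Pi-1\otimes E$ if $w\ne0$, and $Y:=\Pi-(1\otimes E)(E'\otimes1)$ if $w=0$. Moreover,
\begin{equation}\label{EPi}
(1\otimes E)\Pi=\Pi(1\otimes E)=1\otimes E,\qquad(E'\otimes1)\Pi=E'\otimes1 .
\end{equation}
\end{lemma}

Thus $D_r=\Pi_r-1$ at $q=0$. The $\Pi_r$ do not all commute, but they obey simple relations.

\begin{lemma}\label{hecke}
One has $\Pi_r^2=\Pi_r$ and $\Pi_r\Pi_{r+2}\Pi_r=\Pi_{r+2}\Pi_r\Pi_{r+2}$. If $|r-r'|\neq2$, then $\Pi_r$ and $\Pi_{r'}$ commute.
\end{lemma}

\begin{proof}
Give even sites the spectral parameters $z_r\in\C^\times$ and odd sites the parameters $qz_r$. Consider the product of three R-matrices that interchanges the parameters of the sites $r$ and $r+2$; such products also appear in \cite{g2}. Put $z=z_{r+2}/z_r$. By (\ref{SS}) and Lemma \ref{local}, its value at $q=0$ is
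\[
G_r(z)=\bigl(1+(z-1)E\bigr)\bigl(1+(z-1)(\Pi_r-E)\bigr)=1+(z-1)\Pi_r,
\]
where $E$ acts on the cell contained in the three sites. A product of R-matrices depends only on the permutation it effects. Hence $G_r(z)G_r(1/z)=1$, the operators $G_r(z)$ and $G_{r+1}(z')$ commute, and
\[
G_r(z)G_{r+2}(zz')G_r(z')=G_{r+2}(z')G_r(zz')G_{r+2}(z).
\]
Expanding these identities gives the claim.
\end{proof}

Next, grade each cell $W^*\otimes W$ by means of the following basis. The vector $o=((2n)^*,2n)$ and the vectors $(j^*,k)$ with $j\ne k$ have degree $0$. For $0\le b<n$, the vectors $((2b)^*,2b)\mp((2b+1)^*,2b+1)$ have degree $\pm1$. Site $1$ has degree $0$. For $n=1$ the total degree is the count $\Omega^--\Omega^+$ used in \cite{g1}.

For $c\geq1$ let $Q_c$ be the projector onto $o$ in cell $c$. If an operator $A$ does not lower the degree, $\bar A$ denotes its degree preserving part. The map $A\mapsto\bar A$ is multiplicative and preserves traces. Note that $\bar E_{2c}=Q_c$.

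\begin{lemma}\label{filt}
The $\Pi_r$ do not lower the degree. The $\bar\Pi_r$ commute with all $Q_c$, and
\[
\bar\Pi_{2c}Q_c=\bar\Pi_{2c-1}Q_c=Q_c,\qquad\bar\Pi_{2c}Q_{c+1}=Q_cQ_{c+1}.
\]
\end{lemma}

\begin{proof}
For $0\le b\le n$ put $m_b=\sum_{j<2b}s_j(j^*,j)$ and $\mu_b=\sum_{j<2b}\langle j^*,j|$. Let $\pi_b$ project $W$ onto the span of the $w_j$ with $j<2b$. The $m_b$ span the vectors of degree $1$, and the $\mu_b$ span the functionals that vanish in degrees $\ge0$. From (\ref{Pi}), (\ref{EPi}) and $\omega=o+m_n$ one finds
\begin{gather*}
\Pi(w_a\otimes m_b)=\pi_bw_a\otimes m_b,\qquad(1\otimes\mu_b)\Pi=\pi_b\otimes\mu_b,\\
\Pi(w_a\otimes o)=w_a\otimes o+(1-\pi_n)w_a\otimes m_n,\qquad(1\otimes\langle o|)\Pi=1\otimes\langle o|+(1-\pi_n)\otimes\mu_n,\\
\Pi(a,j^*,k)=\pi_{\lceil k/2\rceil}w_a\otimes(j^*,k)+\delta_{aj}s_j\,w_k\otimes m_{\lceil j/2\rceil}\qquad(j\ne k).
\end{gather*}
So $\Pi=\Pi^0+\Pi^1+\Pi^2$, where $\Pi^i$ raises the degree of the right cell by $i$.

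The part $\Pi^0$ is $1\otimes Q$ plus terms $\pi_b\otimes A$ with $AQ=QA=0$. On the left cell, $\pi_b$ is diagonal in the chosen basis and annihilates $o$.

The left factors occurring in $\Pi^1$ are $1-\pi_n$ and matrix units that change the weight. These lower the degree of the left cell by at most one. The left factors in $\Pi^2$ lower it by at most two. When either bound is attained, neither the initial nor the final vector of the left cell is $o$. This proves the assertions about the degree and about the left cell. Those about the right cell follow from (\ref{EPi}). Odd $r$ are mirror images.
\end{proof}

\section{The corner transfer matrix in the limit $q\to0$}
\label{sec:zero}

At $q=0$, the operator $H_N$ does not lower the degree, and its degree preserving part is
\[
\bar H_N=\sum_{r<2N}\lceil r/2\rceil(\bar\Pi_r-1)+N(Q_N-1).
\]
By Lemma \ref{hecke}, the $\bar\Pi_r$ represent the $0$-Hecke algebra of $S_N\times S_{N+1}$. Every simple module of a $0$-Hecke algebra is one-dimensional \cite{nor}. Hence the $\bar\Pi_r$, the $Q_c$ and $g$ can be made triangular simultaneously. In particular, the eigenvalues of $H_N$ at $q=0$ are nonpositive integers. Their multiplicities are determined by traces of products of distinct $\Pi_r$.

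\subsection{Traces of products}

Let $\sigma=(\sigma_1\ge\dots\ge\sigma_{2a})$ be positive integers and put $I(\sigma)=\{r:\sigma_r=\sigma_{r+1}\}$. On $\cH_a$ define
\[
Z_v(\sigma)=\tr\Bigl(g\prod_{r\in I(\sigma),\ \sigma_r>v}Y_r\prod_{r\in I(\sigma),\ \sigma_r\le v}\Pi_r\Bigr).
\]
At $w=0$ the Yang--Baxter equation lets $U$ and $U^*$ pass through the crossings $T=S(0)$. So the product of crossings that moves all $W^*$ to the right conjugates the $X_r(0)$ into the operators $U$ and $U^*$ on adjacent factors of $W^{\otimes a}\otimes W^{*\otimes(a+1)}$. This has two consequences.

First, $Y_r$ commutes with $Y_{r+1}$. Two factors in $Z_v$ can therefore fail to commute only if their labels differ by $2$. Any two orderings of the factors are related by commutations and cyclic shifts, so the order is immaterial.

Second, $U$ is diagonal at $q=0$, with entries $\theta(i,k)$. Join the sites $r$ and $r+2$ whenever $r\in I(\sigma)$. Then
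\begin{equation}\label{Z0}
Z_0(\sigma)=\prod_{\text{blocks }B\text{ of even sites}}\xi_{|B|}(g)\prod_{\text{blocks }B\text{ of odd sites}}\xi_{|B|}(g^{-1}).
\end{equation}

\begin{lemma}\label{trace}
$Z_\infty(\sigma)=\sum Z_0(\sigma')$, where the sum runs over all decompositions of multisets $\sigma=\sigma'\cup\nu\cup\nu$.
\end{lemma}

\begin{proof}
If $v$ occurs at most once in $\sigma$, then $Z_v(\sigma)=Z_{v-1}(\sigma)$. It suffices to show that otherwise
\begin{equation}\label{rec}
Z_v(\sigma)=Z_{v-1}(\sigma)+Z_v(\sigma\setminus\{v,v\}).
\end{equation}
Let $r$ be the first index with $\sigma_r=v$. Order the product as $A\,P_{\rm o}\,\Pi_r\,P_{\rm e}$. Here $A$ contains the factors $Y_j$ and acts on sites $\le r$. The factor $P_{\rm o}$ contains the $\Pi_j$ with odd $j>r$ in decreasing order, and $P_{\rm e}$ those with even $j>r$ in increasing order.

Suppose that $r$ is odd, so that $\Pi_r=Y_r+E_{r+1}E_r$. By (\ref{EPi}), $Y_jE_{j+1}=0$ for odd $j$ and $E_{j+1}Y_j=0$ for even $j$. Therefore
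\[
Y_j\Pi_{j+1}=Y_jY_{j+1}\quad(j\text{ odd}),\qquad\Pi_{j+1}Y_j=Y_{j+1}Y_j\quad(j\text{ even}).
\]
Since $Y$'s of opposite parity commute, the summand $Y_r$ converts $\Pi_{r+1},\Pi_{r+2},\dots$ into $Y$'s one after another, up to the first gap in $I(\sigma)$. It contributes $Z_{v-1}(\sigma)$.

In the other summand, move $P_{\rm e}$ cyclically until it stands directly to the left of $E_{r+1}E_r$. If $\Pi_{r+1}$ is present, it is then absorbed by $E_{r+1}$, and the remaining $\Pi_j$ act on sites $\geq r+2$. The operator $E_{r+1}E_r$ contracts the sites $(r+1,r)$ and inserts $\omega$ at $(r+2,r+1)$. Both maps commute with $g$. Move the contraction to the front of the trace. Its composition with the insertion identifies the sites $r$ and $r+2$, which leaves $Z_v(\sigma\setminus\{v,v\})$ on a chain shorter by two sites.

For even $r$ one has $\Pi_r=Y_r+E_rE_{r+1}$. The argument is the same, with $P_{\rm o}$ moved to the right of $E_rE_{r+1}$.
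\end{proof}

\subsection{The generating function}

For an idempotent $P$,
\[
P+\zeta^l(1-P)=(1-\zeta^l)\Bigl(P+\sum_{j\ge1}\zeta^{lj}\Bigr).
\]
Apply this to each term of $\bar H_N$. Take sequences $\lambda_1\ge\dots\ge\lambda_N\ge\lambda_{N+1}=0$ and $\mu_1\ge\dots\ge\mu_{N+1}\ge0$, and put $j_{2l}=\lambda_l-\lambda_{l+1}$ and $j_{2l-1}=\mu_l-\mu_{l+1}$. Simultaneous triangularity gives
\begin{equation}\label{sum}
\frac{\tr(g\,\zeta^{-\bar H_N})}{(\zeta)_N(\zeta)_{N+1}}=\sum_{\lambda,\mu}\zeta^{|\lambda|+|\mu|}\tr\Bigl(g\prod_{r\le2N,\ j_r=0}\bar\Pi_r\Bigr),
\end{equation}
where $\bar\Pi_{2N}$ is to be read as $Q_N$.

Suppose $\lambda$ has exactly $a$ nonzero parts. By Lemma \ref{filt}, the factors with $r>2a$ project every cell $c>a$ onto $o$ and do nothing else. The trace in (\ref{sum}) is thus $Z_\infty(\sigma)$, where
\[
\sigma_{2l-1}=\mu_l+\lambda_l,\qquad\sigma_{2l}=\lambda_l+\mu_{l+1}\qquad(1\le l\le a).
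\]
Put $m=\mu_{a+1}$. The data $(\lambda_1,\dots,\lambda_a;\mu_1,\dots,\mu_{a+1})$ correspond bijectively to the pairs $(\sigma,m)$ with all $\sigma_r>m\geq0$. Their sum is $m+\sigma_1+\sigma_3+\dots+\sigma_{2a-1}$.

Now insert Lemma \ref{trace}, with $\sigma'$ of length $2a'$. Passing from $\sigma$ to $\sigma'$ lowers this sum by $|\nu|$. The sequence $\nu$ has $a-a'$ parts, all greater than $m$. The remaining entries $\mu_{a+2},\dots,\mu_{N+1}$ are $N-a$ parts in $[0,m]$. For fixed $(\sigma',m)$, these together range over all weakly decreasing sequences of $N-a'$ nonnegative integers. They contribute $1/(\zeta)_{N-a'}$.

Finally, translate $(\sigma',m)$ back into $a'$ positive parts $\lambda'$ and $a'+1$ nonnegative parts $\mu'$. The blocks in (\ref{Z0}) are the groups of equal parts. So the sum over $(\sigma',m)$ is $\zeta^{a'}\Xi_{a'}(g)\Xi_{a'+1}(g^{-1})$. This proves (\ref{char}).

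Modulo $\zeta^{N+1}$, the right side of (\ref{char}) equals
\begin{equation}\label{chi}
\chi=(\zeta)_\infty\sum_{a\ge0}\zeta^a\,\Xi_a(g)\,\Xi_{a+1}(g^{-1}).
\end{equation}
For $n=1$ and $g=1$ this begins $3+12\zeta+40\zeta^2+108\zeta^3+264\zeta^4$, in agreement with the lists in \cite{g1}.

By Lemma \ref{filt}, $\bar H_N$ restricts to $\bar H_k$ on $o\otimes\dots\otimes o\otimes\cH_k$. Its generalized eigenspace $\bar M_k$ for the eigenvalue $-k$ has the same dimension for all $N\ge k$. Hence $\bar M_k$ lies in this subspace and does not depend on $N\ge k$. In particular $\bar M_0=W^*$. Fix a basis $\{v\}$ of each $\bar M_k$ that is homogeneous in weight and degree and includes $p_0$ for $k=0$.

\section{The corner transfer matrix to all orders in $q$}
\label{sec:all}

\subsection{Locality}

At $q=0$ the Hamiltonian still creates and moves excitations. A rescaling of the basis makes these terms small. Put $q=t^{15}$. For a product $b$ of cell basis vectors, let $|b|$ be the number of cells $c\ge1$ that differ from $o$. Define lattices $\cL_1\subset\cL_0$ in $\cH_N((t))$ by
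\[
\cL_0=\bigoplus_b\C[[t]]\,t^{-3\deg b}\,b,\qquad\cL_1=\bigoplus_b\C[[t]]\,t^{-3\deg b+|b|}\,b .
\]
Let $\cR_N$ be the algebra of operators preserving both lattices. Put
\[
\cI_K=\{A\in\cR_N:\ A\cL_1\subset t^{\lceil K\rceil}\cL_0\}.
\]
For $K\geq0$ this is a two-sided ideal containing $t^{\lceil K\rceil}\cR_N$. An operator is called \emph{local} if it lies in $\cR_R$ for a fixed $R$.

An operator on two cells lowers $\deg$ by at most $4$ and changes $|b|$ by at most $2$. Since $3-2\ge1$ and $15-12-2\ge1$, Lemma \ref{filt} gives $E_{2c},X_r\in\cR_N$ and
\begin{equation}\label{split}
D_r=\bar D_r+tD_r',\qquad\bar D_r=\bar\Pi_r-1,\qquad D_r'\in\cR_N,\qquad H_N\equiv\bar H_N\bmod t\cR_N .
\end{equation}
Here $D_r'$ acts on two cells. The operator $\bar D_r$ commutes with all $Q_c$, and $\bar D_rQ_{\lceil r/2\rceil}=0$.

The next lemma is a formal counterpart of a Lieb--Robinson bound \cite{lr}. Differential equations in $u\in[0,2\pi i]$ are solved order by order in $t$.

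\begin{lemma}\label{LR}
Let $O\in\cR_R$, $R<R'\le N$ and $a_r\in\C$. Let $F(u)\in\cR_N$ be continuous and act on the cells $\ge R'$. Let $G(u)$ solve $G'=G\,(\sum_ra_rD_r+F(u))$ with $G(0)=1$. Then $G(u)OG(u)^{-1}$ does not depend on $F$ modulo $\cI_{(R'-R-1)/2}$.
\end{lemma}

\begin{proof}
Expand $GOG^{-1}$ in iterated integrals of nested commutators, and consider a nonzero commutator that contains $F$. Its factors must connect the support of $O$ with that of $F$. So for each of the $\ell=R'-R-1$ intermediate cells $c$ it contains $D_{2c}$ or $D_{2c-1}$, the only terms acting on both sites of that cell.

Expand it into products and insert (\ref{split}). In a product with $j$ factors $tD'_r$, at least $\ell-2j$ intermediate cells are untouched by these factors. For such a cell, $Q_c$ commutes with every factor and is annihilated by one of them. The product therefore vanishes on $b$ unless $|b|\ge\ell-2j$. It maps $\cL_1$ into $t^{j+\max(0,\ell-2j)}\cL_0$, and this exponent is at least $\ell/2$.
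\end{proof}

\subsection{Periodicity}

\begin{lemma}\label{per}
For $O\in\cR_R$ and $N\ge R+3$, one has $e^{2\pi iH_N}Oe^{-2\pi iH_N}\equiv O\bmod\cI_{(N-R-3)/2}$.
\end{lemma}

\begin{proof}
Put $\mathsf h_l=D_{2l}+D_{2l-1}$ and
\[
B_j=\sum_{l=j+1}^{N-1}(l-j)\mathsf h_l,\qquad\mathsf T(u)=\sR_{j+1}(e^u)\cdots\sR_{N-1}(e^u).
\]
Let $\partial_l$ differentiate only the factor $\sR_l$ with respect to $u$. The derivative of the Yang--Baxter equation is Sutherland's relation \cite{sut,tha},
\[
\mathsf T\mathsf h_l-\mathsf h_{l+1}\mathsf T=\partial_l\mathsf T-\partial_{l+1}\mathsf T\qquad(j<l<N-1).
\]
Multiplying by $l-j$ and summing gives $\mathsf T'=\mathsf T(B_j+F(u))-B_{j+1}\mathsf T$, where
\[
F(u)=(N-1-j)\bigl(\sR_{N-1}^{-1}\partial_u\sR_{N-1}-\mathsf h_{N-1}\bigr).
\]
By (\ref{plaq}), $F(u)$ lies in $\cR_N$ and acts on the cells $\ge N-2$. Each coefficient of $\mathsf T$ is a Laurent polynomial in $e^u$, so $\mathsf T(2\pi i)=\mathsf T(0)=1$.

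Thus $G=e^{uB_{j+1}}\mathsf T$ solves $G'=G(B_j+F)$, and $G(2\pi i)=e^{2\pi iB_{j+1}}$. By Lemma \ref{LR}, conjugating $O$ by $e^{2\pi iB_j}$ or by $e^{2\pi iB_{j+1}}$ gives the same result modulo the stated ideal. The same lemma compares $H_N$ with $B_0$. Finally, $B_{R+1}$ commutes with $O$.
\end{proof}

By Hensel's lemma, the projector $P_k$ onto $M_{N,k}$ is a polynomial in $H_N$ over $\C[[q]]$. It lies in $\cR_N$, and modulo $t\cR_N$ it is the spectral projector $\bar P_k$ of $\bar H_N$. The operator $\Theta=H_N+\sum_kkP_k$ is nilpotent modulo $t\cR_N$. For any operator $O$ on $\cH_N$, define the modes
\[
O_N^{[m]}=\sum_kP_{k+m}OP_k .
\]
On the mode $m$, $\ad H_N$ acts as $-m+\ad\Theta$. Moreover, $e^{2\pi i\ad\Theta}-1$ is $\ad\Theta$ times an invertible power series in $\ad\Theta$. For $O\in\cR_R$, Lemma \ref{per} therefore gives
\begin{equation}\label{mode1}
[\Theta,O_N^{[m]}]\in\cI_{(N-R-3)/2}\quad\text{for all }m .
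\end{equation}
Modulo the same ideal, $O_N^{[m]}$ equals $\frac1{2\pi i}\int_0^{2\pi i}e^{mu}e^{uH_N}Oe^{-uH_N}du$. Applying Lemma \ref{LR} to the integrand yields
\begin{equation}\label{mode2}
O_N^{[m]}\equiv O_{R'}^{[m]}\bmod\cI_{(R'-R-3)/2}\qquad(N\ge R'\ge R+3,\text{ all }m).
\end{equation}

Let $\Omega_N$ be the multiple of $P_0p_0$ with $\langle p_0|\Omega_N\rangle=1$. Then $\Omega_N\equiv p_0\bmod t\cL_1$. Its weight has multiplicity one in $M_{N,0}$, so $H_N\Omega_N=\gamma_N\Omega_N$ with $\gamma_N\in q\C[[q]]$. For a basis vector $v\in\bar M_k$ let $O_v=|v\rangle\langle p_0|$, acting on the cells $\le k$. Up to a fixed power of $t$ this is a local operator. Put
\[
v_N=P_kO_v\Omega_N=(O_v)^{[k]}_N\,\Omega_N .
\]
At $q=0$, $v_N$ equals $v$ plus terms of higher degree. So the $v_N$ form a basis of $M_{N,k}$ for $N\geq k$. Also
\[
(H_N-\gamma_N+k)v_N=[\Theta,(O_v)_N^{[k]}]\,\Omega_N .
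\]
The vectors $t^{-3\deg v}v_N$ form a basis of $P_k\cL_0$, as reduction modulo $t$ shows. Hence (\ref{mode1}) proves part (b).

\subsection{The half-infinite chain}

Call a family of operators $F=F_{R,N}$ on $\cH_N$, indexed by $R\le N$, \emph{remote} if it has two properties. First, $t^CF\in\cR_N$ for a fixed $C$. Second, for every local $O$ and every $K$, one has $[t^CF,O]\in\cI_K$ once $R$ is large enough. By (\ref{mode2}), the second property extends to the modes $O_N^{[m]}$, uniformly in $m$. Sums and products of remote families are remote. A remote family is allowed to depend on $N$ alone.

\begin{lemma}\label{far}
The limits $\psi_v(p)=\lim_N\langle p|v_N\rangle$ exist. If $F$ is remote, then
\[
\langle p|Fv_N\rangle-\langle p_0|F\Omega_N\rangle\,\psi_v(p)\longrightarrow0
\]
as $R\to\infty$, uniformly in $N\ge R$. In particular, $\langle p|Fv_N\rangle\to0$ if $F$ has nonzero weight.
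\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of finite combinations of the $\langle p|$ that map $\cL_0$ into $\C[[t]]$. Take $\eta\in\mathcal C$ and let $O=|p_0\rangle\eta$, acting on a fixed set of initial cells that supports $\eta$. This operator is local. Since $\langle p_0|\bar P_k=\delta_{k0}\langle p_0|$, for large $R'$ one has
\[
\langle p_0|\sum_{m<0}O_{R'}^{[m]}\equiv\eta\,(1-\bar P_0)\bmod t\,\mathcal C .
\]
The remainder $\eta\bar P_0$ is a combination of $\langle p_0|$ and of the $\langle p_0|O_i$ with $i<2n$, where $O_i=|w^*_{2n}\rangle\langle w_i^*|$ acts on site $1$. Here $\langle p_0|O_i\equiv\langle p_0|(O_i)^{[0]}_{R'}\bmod t\,\mathcal C$.

Negative modes annihilate $\Omega_N$. So do the $(O_i)_N^{[0]}$, because $\epsilon_i-2\epsilon_{2n}$ is not a weight of $W^*$. Thus
\[
\eta=\phi\,\langle p_0|+\langle p_0|A_{R'}+t\eta',\qquad\phi\in\C[[t]],\quad\eta'\in\mathcal C,
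\]
where $A$ is a combination of modes of local operators with $A_N\Omega_N=0$ for all $N\geq R'$.

Repeat this step $K$ times, each time taking $R'$ so large that (\ref{mode2}) holds modulo $\cI_K$. For all large $N$ and all $y\in\cL_1$ this gives
\[
\eta(y)\equiv\phi_K\langle p_0|y\rangle+\langle p_0|A_Ny\rangle\bmod t^K,
\]
with $\phi_K$ independent of $N$ and a new $A$ of the same kind. The choice $y=\Omega_N$ shows that $\eta(\Omega_N)$ converges. For $y=t^CF\Omega_N$ one has $A_Ny=[A_N,t^CF]\Omega_N$, which lies in $t^K\cL_0$ for large $R$. This proves the lemma for $v=p_0$.

For general $v$, commute $F$ past $(O_v)^{[k]}_N$. By (\ref{mode2}), the functional $\langle p|(O_v)^{[k]}_N$ can be replaced, to any prescribed order, by a fixed finite combination of the $\langle p'|$. The case already proved then applies.
\end{proof}

The $\psi_v$ have coefficients in $\C[[q]]$. Modulo $q$, each equals $v$ plus terms of higher degree, so they are linearly independent. Write $\psi_0$ for the limit of $\Omega_N$.

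The family $H_N-H_R$ is remote, and $\langle p_0|(H_N-H_R)\Omega_N\rangle=\gamma_N-\langle p_0|H_R\Omega_N\rangle$. Part (b) and Lemma \ref{far} give
\[
\langle p|H_Rv_N\rangle-\bigl(\langle p_0|H_R\Omega_N\rangle-k\bigr)\psi_v(p)\longrightarrow0 .
\]
Let $N\to\infty$ first and put $\tilde\gamma_R=\langle p_0|H_R(\psi_0|_R)\rangle$. This vanishes at $q=0$, since there $H_R$ does not lower the degree and $\bar H_Rp_0=0$. Part (c) follows.

\section{The module $V(\Lambda_{2n})$}
\label{sec:mod}

\subsection{Convergence of the coproduct}

Let $x$ be one of the generators $e_i$ or $\tilde f_i=f_iK_i$. Put $\delta=1$ for $e_0$, $\delta=-1$ for $\tilde f_0$, and $\delta=0$ otherwise. As an ordinary matrix,
\[
x_N=\sum_r\hat K\otimes\dots\otimes\hat K\otimes x\otimes1\otimes\dots\otimes1 ,
\]
with $x$ at site $r$. Here $\hat K$ is $K_i$, multiplied by the parity operator if $x$ is odd. The strings of $\hat K$ have poles in $q$ whose order grows with $N$, so the limit needs some care.

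Let $x^{\langle l\rangle}$ be the sum of the terms with $r=2l$ and $r=2l-1$. The intertwining property of the plaquette reads
\[
\sR_l(z)\bigl(z^\delta x^{\langle l+1\rangle}+x^{\langle l\rangle}\bigr)=\bigl(x^{\langle l+1\rangle}+z^\delta x^{\langle l\rangle}\bigr)\sR_l(z).
\]
Its derivative at $z=1$ gives $[\mathsf h_l,x_N]=\delta(x^{\langle l\rangle}-x^{\langle l+1\rangle})$. Summation, as in \cite{fm}, yields
\begin{equation}\label{comm}
[H_N,x_N]=\delta\,x_N+b_N .
\end{equation}
The operator $b_N$ acts on the last two cells, and its pole order is bounded independently of $N$. So it is remote.

Decompose $x_N=\hat x_N+\beta_N$ with $\hat x_N=x_N^{[-\delta]}$. By (\ref{comm}),
\[
\beta_N=\sum_{m\ne-\delta}(\ad\Theta-m-\delta)^{-1}\,b_N^{[m]} .
\]
This family is remote as well. To see this, fix a local $O$ and an order $K$. The elements of $\cR_N$ that commute with all $O_N^{[m]}$ modulo $\cI_K$ form a closed subalgebra, which is stable under taking modes. For large $N$ it contains $t^Cb_N$, and it contains $\Theta$ by (\ref{mode1}). Hence it contains $t^C\beta_N$.

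Suppose that $p$ agrees with $p_0$ beyond cell $R$. The strings act trivially on $\langle o|$, so
\begin{equation}\label{tail}
\langle p|x_N=\langle p|(x_R+F_{R,N}).
\end{equation}
Here $F_{R,N}$ is the sum of the actions of $x$ on the single cells $R+1,\dots,N$, with no string on the other cells. It is remote. Both $F_{R,N}$ and $\beta_N$ have nonzero weight, so Lemma \ref{far} gives
\[
\langle p|\hat x_Nv_N\rangle-\langle p|x_Rv_N\rangle\longrightarrow0\qquad(R\to\infty,\text{ uniformly in }N\ge R).
\]
For fixed $R$, the second term converges to $\langle p|x_R(\psi_v|_R)\rangle$. By the Cauchy criterion, the limit $x_\infty\psi_v$ in (\ref{act}) exists and equals $\lim_N\hat x_Nv_N$.

For $v\in\bar M_k$, the vector $\hat x_Nv_N$ is a combination of the $v'_N$ with $v'\in\bar M_{k-\delta}$. Its coefficients converge, because the limits $\psi_{v'}$ are linearly independent. Thus $x_\infty M_k\subset M_{k-\delta}$, where $M_{-1}=0$.

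\subsection{The relations and the level}

The relations in (\ref{rel}) that involve $d$ or conjugation by $q^{h_i}$ are now clear. For the remaining ones, take $x=e_i$ and $y=\tilde f_j$. On the finite chain,
\begin{equation}\label{fin}
x_Ny_N\mp q^{-a_{ij}}y_Nx_N=\delta_{ij}\frac{K_i^2-1}{q-q^{-1}},
\end{equation}
with the lower sign if both generators are odd. By (\ref{tail}),
\[
\langle p|x_Ny_Nv_N\rangle=\langle p|\hat x_N\hat y_Nv_N\rangle+\langle p|\beta^x_N\hat y_Nv_N\rangle+\langle p|x_R\beta^y_Nv_N\rangle+\langle p|F^x_{R,N}\beta^y_Nv_N\rangle .
\]
As $N\to\infty$, the first term tends to $(x_\infty y_\infty\psi_v)(p)$. The next two tend to zero by Lemma \ref{far}. By the same lemma, the last term equals $\phi_{R,N}\psi_v(p)$ up to an error that vanishes as $R\to\infty$. The scalar $\phi_{R,N}$ does not depend on $v$ or $p$. It is zero for $i\ne j$, since then $F^x\beta^y$ has nonzero weight.

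The product $y_Nx_N$ is treated in the same way. Comparison with the case $v=p=p_0$ shows that (\ref{fin}) holds on $M$ up to an additive scalar, which vanishes for $i\ne j$. Equivalently,
\[
[(e_i)_\infty,(f_j)_\infty]=\delta_{ij}\frac{K_i-c_iK_i^{-1}}{q-q^{-1}},\qquad c_i\in\C((q)).
\]

The $c_i$ are determined by the weights. By (\ref{chi}), $M_0$ has the weights $-\epsilon_0,\dots,-\epsilon_{2n}$, and $M_1$ has the character $\xi_1(g)\xi_2(g^{-1})$. In particular, $\epsilon_0-2\epsilon_{2n}$ is not a weight of $M_1$. So $\psi_0$, which has weight $-\epsilon_{2n}$, is annihilated by all $e_i$ and by all $f_i$ with $i\ne2n$. On this vector $K_0=q^{-1}$ and $K_i=1$ for $0<i<2n$. Hence $c_0=q^{-2}$ and $c_i=1$ for $0<i<2n$. The vector of weight $-\epsilon_0$ in $M_0$ is annihilated by $e_{2n}$ and $f_{2n}$, and $K_{2n}=1$ on it. Hence $c_{2n}=1$.

The operators in part (d) therefore satisfy (\ref{rel}), and $\psi_0$ is a highest weight vector of weight $\Lambda_{2n}$. Each finite chain has level zero. The level one of the limit comes from the constant $c_0$.

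\subsection{Irreducibility}

Consider the Fock space of a $W$-valued and a $W^*$-valued free field with half-integer modes, where even indices are fermionic and odd indices are bosonic. Kac and Wakimoto \cite[\S3]{kw} show that each of its charge subspaces is an irreducible level-one $\widehat{gl}(n+1|n)$-module. The subspace whose top is $W^*$ has the normalized character $\sum_a\zeta^a\Xi_a(g)\Xi_{a+1}(g^{-1})$.

The identity matrix has nonzero supertrace. So this subspace is the tensor product of one Heisenberg Fock space with the irreducible $\widehat{sl}(n+1|n)$-module $L(\Lambda_{2n})$. Hence $L(\Lambda_{2n})$ has the character $\chi$ of (\ref{chi}), which is also the character of $M$.

In an irreducible highest weight module, the dimension of a weight space is the rank of the matrix that pairs words in the $e_i$ with words in the $f_i$ on the highest vector. For $V(\Lambda_{2n})$ the entries of this matrix are Laurent polynomials in $q$. At $q=1$ they become the entries for $L(\Lambda_{2n})$, and specialization cannot raise the rank. Also, $V(\Lambda_{2n})$ is a quotient of the submodule of $M$ generated by $\psi_0$. For every affine weight $\mu$ it follows that
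\[
\dim M_\mu\ \ge\ \dim V(\Lambda_{2n})_\mu\ \ge\ \dim L(\Lambda_{2n})_\mu\ =\ \dim M_\mu .
\]
Therefore $M\cong V(\Lambda_{2n})$. This proves part (d) and the last assertion of part (a), and completes the proof of the theorem.

\appendix
\section{Appendix: proof of Lemma \ref{local}}

Put $\varphi(i,k)=1-\theta(k,i)$, so that $\tau=q\varphi-q^{-1}\theta$. As a function of $k$, $\theta(i,k)$ equals $1$ from the first odd integer $\ge i$ onwards. Likewise $\varphi(i,k)$ equals $1$ from the first even integer $\ge i$ onwards. The sum $\sum_{k\ge r}s_k$ is $1$ for even $r$ and $0$ for odd $r$.

Consider sums over $k$ against $s_k$. A product of factors $\theta(a,k)$ sums to $0$, and a product of factors $\varphi(i,k)$ sums to $1$. The product $\varphi(i,k)\prod_a\theta(a,k)$ sums to $\prod_a\theta(a,i)$. With $\theta(i,j)+\theta(j,i)=1-s_i\delta_{ij}$, this gives
\begin{gather*}
\sum_ks_k\tau(i,k)=\sum_ks_k\tau(k,i)=q,\qquad\sum_ks_k\tau(i,k)\tau(j,k)=q^2-1+s_i\delta_{ij},\\
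q\sum_ks_k\tau(a,k)\tau(i,k)\tau(j,k)=\nu(a,i,j)+O(q^2),
\end{gather*}
where $\nu(a,i,j)=\theta(a,i)\theta(j,i)+\theta(a,j)\theta(i,j)+\theta(i,a)\theta(j,a)$. The first line implies
\[
T'T=1-(1-q^2)E,\quad T'J=J'T=qE,\quad J'J=E,\quad TE=qJ,\quad ET'=qJ'.
\]
Together with $\kappa(w)\kappa(1/w)=1$, these give the inverse in (\ref{S}). They also give $S(w)=T(1+q^{-1}\alpha(w)E)$, and hence (\ref{SS}).

From now on, $U$ and $E'$ act on the left two of three factors, and all other maps act on the right two. The diagonal entries of $U$ are $q^2-q\tau(a,k)$. The first line of sums yields
\[
J'UT=q(E-EE'),\qquad T'UJ=q(E-E'E),\qquad J'UJ=0 .
\]
Therefore
\begin{equation}\label{Xw}
X(w)=T'UT+q\alpha(w^{-1})(E-EE')+q\alpha(w)(E-E'E).
\end{equation}
For $w\ne0$ the last two terms are $O(q)$. For $w=0$ they add up to $(1-q^2)(E-EE')$.

It remains to evaluate $T'UT$. For $j\ne k$, direct application of the three maps gives
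\[
T'UT(a,j^*,k)=\theta(a,k)(a,j^*,k)+\delta_{aj}s_a\sum_ls_l\theta(l,a)(k,l^*,l)+O(q).
\]
For equal indices, the sums above give
\[
T'UT(a,i^*,i)=\sum_{l\ne a}\theta(i,l)(l,l^*,a)-\sum_js_j\nu(a,i,j)(a,j^*,j)+O(q).
\]
Let $m=\max(a,i,j)$. Then $1-\nu(a,i,j)$ is $0$ if the maximum occurs once and $s_m$ if it occurs twice. If it occurs three times, the value is $1$ for even $m$ and $-2$ for odd $m$. Comparison with (\ref{Pi}) shows that $T'UT+E=\Pi+O(q)$. With (\ref{Xw}), this gives both limits in Lemma \ref{local}.

The products $ET'UT=qJ'UT$ and $T'UTE=qT'UJ$ vanish at $q=0$, which is the first relation in (\ref{EPi}). The second follows by applying $E'$ to (\ref{Pi}) and using $\sum_ls_l\theta(k,l)=0$ and $\theta(a,k)+\theta(k,a)=1-s_a\delta_{ak}$. \qed

\end{document}
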